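\documentclass[11pt,tightenlines,onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\kB}{k_{\mathrm B}}
\newcommand{\Da}{D_{\mathrm a}}
\newcommand{\ta}{\tau_{\mathrm a}}
\newcommand{\X}{\overline{x}}
\newcommand{\XR}{\overline{\tilde x}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Irreversibility in active matter:\\ Classification of the steady states without an arrow of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positions of active particles can be statistically time-reversible even though self-propulsion keeps the system out of equilibrium. The known example in a trap is the active Ornstein-Uhlenbeck particle (AOUP) in a harmonic potential, and it has been argued that no other example exists. Using an exact path weight for Markovian, generally non-Gaussian self-propulsion, we determine all smooth confining forces that give reversible stationary trajectories in the three standard models of active motion with thermal noise. The result holds for any particle number, dimension, interaction and strength of activity. For AOUPs the potential must be harmonic. For active Brownian and run-and-tumble particles in two or more dimensions there is no such force. For run-and-tumble particles in one dimension, with speed $w_0$ and thermal diffusivity $D$, there is exactly one family: independent particles in traps $U\propto\cosh(w_0x/D)$. We obtain their steady state in closed form. At one particular trap stiffness, the trajectories have exactly the statistics of a passive Brownian particle in equilibrium. Outside this list, the mean irreversibility is positive for every observation time and grows at least linearly.
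\end{abstract}

\maketitle

\section{Introduction}

A system in thermal equilibrium produces each trajectory as often as the time-reversed one. Stochastic thermodynamics makes the converse quantitative: for a passive Brownian particle, the log-ratio of the two path probabilities is the total entropy production in units of $\kB$ \cite{Seifert}.

Active particles \cite{Bechinger} propel themselves by internal processes that are usually not observed. The log-ratio for their positions therefore measures how much of the non-equilibrium driving is visible. For active Ornstein-Uhlenbeck particles (AOUPs), whose self-propulsion is Gaussian, it is known exactly \cite{Fodor,DBE19,Caprini}. The most general expression, valid for arbitrary initial distributions, is due to Dabelow and Eichhorn \cite{DE}. They left open which confining potentials make the trajectories irreversible.

Several parts of this question have been answered. Without thermal noise, AOUPs have a reversible steady state if and only if the third derivatives of the potential vanish \cite{Bonilla}. In that case the self-propulsion can be read off from the particle velocity. With thermal noise it is hidden. Harmonic traps then remain reversible \cite{DBE21}, while anharmonic forces have been studied by simulation \cite{DBE21} and by expansions in the persistence time \cite{Martin} or the density \cite{DE25}. For non-Gaussian self-propulsion, a free particle is reversible exactly when the self-propulsion is invariant under combined reversal of sign and time \cite{Cocconi,KKP}. Knight and Pruessner \cite{KP} developed a cumulant expansion for one trapped particle in one dimension, and evaluated its leading order for a run-and-tumble particle (RTP) in a harmonic potential. From the structure of this series they argued that the harmonically trapped AOUP is the only nontrivial reversible combination of self-propulsion and potential.

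Here we settle the question without any expansion for AOUPs, RTPs and active Brownian particles (ABPs), allowing for interactions and any dimension. The uniqueness statement of Ref.~\cite{KP} turns out to be false: a one-dimensional RTP is exactly reversible in a hyperbolic-cosine trap of the right width.

After defining the model (Section~\ref{sec:setup}), we extend the path weight of Ref.~\cite{DE} to Markovian self-propulsion with standard tools of nonlinear filtering (Section~\ref{sec:weight}). We then show that reversibility restricts the force to an explicit class of functions, which is fixed by the self-propulsion alone (Section~\ref{sec:irr}). This step needs no knowledge of the stationary distribution. Section~\ref{sec:traps} completes the classification and discusses the new traps. We conclude in Section~\ref{sec:concl}.

\section{Setup}
\label{sec:setup}

\subsection{Model}

We collect the positions of $N$ particles in $d$ dimensions in $x=(x^1,\dots,x^N)\in\mathbb R^n$, $n=Nd$. They obey
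\begin{equation}
\label{eq:EOM}
\dot x_t=v(x_t,t)+2D\,a_t+\sqrt{2D}\,\xi_t .
\end{equation}
Here $v=f/\gamma$, where the smooth force $f$ includes all interactions and $\gamma$ is the friction coefficient. The noise $\xi$ is unit Gaussian white noise, and $D=\kB T/\gamma>0$. The self-propulsion velocity is written as $2Da_t$. We take $a_t$ to be a Markov process that is unaffected by $x$ and independent of $\xi$, with generator
\begin{equation}
Lg(a)=B(a)\cdot\nabla g+\operatorname{tr}[C(a)\nabla\nabla g]+\int W(a,\d\delta)\,[g(a+\delta)-g(a)] .
\end{equation}
It has drift $B$ and diffusion matrix $C$, and jumps by $\delta$ at rate $W(a,\d\delta)$. On the exponentials $e_u(a):=\e^{a\cdot u}$ the generator acts as $Le_u=\Psi(a,u)\,e_u$, with
\begin{equation}
\label{eq:Psi}
\Psi(a,u)=B(a)\cdot u+u\cdot C(a)u+\int W(a,\d\delta)\,(\e^{\delta\cdot u}-1).
\end{equation}
We make two assumptions.
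\begin{itemize}
\item[(A1)] The process $a_t$ is either the Ornstein-Uhlenbeck process specified below, or it lives on a compact set. In the second case $B$, $C$ and $W$ are bounded and continuous, and for each $h>0$ the transition probabilities over time $h$ are bounded below by a common nonzero measure (Doeblin's condition).
\item[(A2)] The self-propulsion fluctuates in every direction. That is, for all $b\neq0$,
\[
\int p_{\mathrm a}(\d a)\Big[2\,b\cdot C(a)b+\int W(a,\d\delta)\,(b\cdot\delta)^2\Big]>0 ,
\]
where $p_{\mathrm a}$ is the stationary distribution of $a_t$.
\end{itemize}
Both hold in the three standard models, in which the components $a^1,\dots,a^N$ are independent and identically distributed:
\begin{itemize}
\item AOUPs have $B=-a/\ta$, $W=0$, and $C$ equal to $\Da/(2D\ta)^2$ times the identity.
\item ABPs ($d\ge2$) have speed $w_0$, and each $a^i$ diffuses on the sphere of radius $c:=w_0/2D$.
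\item RTPs have speed $w_0$, and each $a^i$ is redrawn uniformly from that sphere at rate $\alpha$. For $d=1$ it thus flips between $\pm c$ at rate $\alpha/2$.
\end{itemize}

When discussing steady states, we take the force to be time-independent and consider two geometries. In a \emph{trap}, $x\cdot v(x)\le C_0-k_0|x|^2$ for some constants $C_0$ and $k_0>0$. In a \emph{periodic box}, $v$ is periodic in every coordinate and trajectories are unwrapped to $\mathbb R^n$. In both cases there is a unique stationary distribution $p(x,\d a)\,\d x$ (see the Appendix).

\subsection{Central quantity of interest}

Let $\mathfrak p[\X]$ be the weight of the position trajectory $\X=\{x_t\}_{t=0}^\tau$, and let $\XR=\{x_{\tau-t}\}_{t=0}^\tau$. The irreversibility of $\X$ is
\begin{equation}
\Delta\Sigma[\X]=\kB\ln\frac{\mathfrak p[\X]}{\tilde{\mathfrak p}[\XR]},
\end{equation}
where $\tilde{\mathfrak p}$ refers to the reversed force protocol. In the steady state $\tilde{\mathfrak p}=\mathfrak p$, and $\langle\Delta\Sigma\rangle/\kB$ is the relative entropy of forward and reversed trajectories. It vanishes if and only if $\Delta\Sigma=0$ almost surely, in which case we call trajectories of duration $\tau$ \emph{reversible}. The long-time rate is
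\begin{equation}
\sigma=\liminf_{\tau\to\infty}\frac{\langle\Delta\Sigma\rangle}{\kB\tau}.
\end{equation}

\section{Path weight for arbitrary initial conditions}
\label{sec:weight}

\subsection{The results from \cite{DE}}

For AOUPs, the average over the self-propulsion is a Gaussian integral. Its value, found in Ref.~\cite{DE}, is the exponential of an explicit quadratic form in $\dot x_t-v_t$ and $a_0$, where $v_t=v(x_t,t)$. For long stationary trajectories it gives
\begin{equation}
\Delta\Sigma\simeq\frac1T\iint\d t\,\d t'\;\dot x_t\cdot f_{t'}\left[\delta(t-t')-\frac{\Da}{D}\,\frac{\e^{-\lambda|t-t'|}}{2\ta^2\lambda}\right],\qquad\lambda=\frac{\sqrt{1+\Da/D}}{\ta},
\end{equation}
up to boundary terms. To decide from this formula whether $\sigma$ vanishes, one would need stationary two-time correlations, which are unknown for nonlinear forces. We therefore use a different representation, which does not rely on Gaussian statistics either.

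\subsection{Markovian self-propulsion}

Let $\mathfrak p_0[\X\,|\,x_0]$ be the Onsager-Machlup weight of passive particles subject to the same force, which we assume not to escape to infinity in finite time. For a given history of $a$, Girsanov's theorem says that the weight of \eqref{eq:EOM} is $\mathfrak p_0\,\e^{\A}$, with
\begin{align}
\A&=\int_0^\tau a_t\cdot\d x_t-\int_0^\tau(a_t\cdot v_t+Da_t^2)\,\d t\nonumber\\
&=a_\tau\cdot x_\tau-a_0\cdot x_0-\int_0^\tau x_t\cdot\d a_t-\int_0^\tau(a_t\cdot v_t+Da_t^2)\,\d t .
\label{eq:A}
\end{align}
The partial integration produces no covariation term, because $a$ and $\xi$ are independent. For an arbitrary initial distribution $p_{\mathrm i}(x,\d a)\,\d x$ we obtain
\begin{equation}
\label{eq:weight}
\mathfrak p[\X]=\mathfrak p_0[\X\,|\,x_0]\,\Z[\X],\qquad\Z[\X]=\int p_{\mathrm i}(x_0,\d a)\,\mathbb E_a\,\e^{\A},
\end{equation}
where $\mathbb E_a$ averages over histories with $a_0=a$ at fixed $\X$.

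The second line of \eqref{eq:A} contains no derivative of $x$, so it defines $\Z$ also for discontinuous paths. Suppose that $x$ equals $z$ during an interval of length $t$, with a constant protocol. The two integrals then contribute $-z\cdot(a_t-a_0)-\int_0^t[a_s\cdot v(z)+Da_s^2]\,\d s$. By the Feynman-Kac formula, the average over this interval is the operator $\e^{tM(z)}$, where
\begin{equation}
\label{eq:M}
M(z)=\e^{a\cdot z}\,L\,\e^{-a\cdot z}-a\cdot v(z)-Da^2 .
\end{equation}
Approximating $\X$ by step functions (see the Appendix) and using the Markov property, we find
\begin{equation}
\label{eq:Z}
\Z[\X]=\int p_{\mathrm i}(x_0,\d a)\,\e^{-a\cdot x_0}\,\big(\U[\X]\,e_{x_\tau}\big)(a),\qquad
\U[\X]=\lim_{h\to0}\e^{hM(x_0)}\e^{hM(x_h)}\cdots\e^{hM(x_{\tau-h})}.
\end{equation}
A time-dependent force is evaluated in each factor at the corresponding time.

Equations \eqref{eq:weight}--\eqref{eq:Z} are exact, and for AOUPs $\mathbb E_a\e^{\A}$ is the Gaussian integral of Ref.~\cite{DE}. In the language of filtering theory they are the Kallianpur-Striebel formula \cite{KS} in the pathwise form of Clark and Davis \cite{Clark,Davis}. Expanding \eqref{eq:weight} in cumulants leads to the series of Refs.~\cite{KKP,KP}.

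\section{Irreversibility}
\label{sec:irr}

The ratio of the passive weights is given by the usual Stratonovich integral \cite{Seifert}, so that
\begin{equation}
\label{eq:Sigma}
\Delta\Sigma[\X]=\frac1T\int_0^\tau f_t\circ\d x_t+\kB\ln\frac{\Z[\X]}{\tilde\Z[\XR]} .
\end{equation}
Here $\tilde\Z$ is \eqref{eq:Z} for the protocol and initial distribution of the backward experiment. From now on we consider the steady state, where $\tilde\Z=\Z$.

\subsection{Stationary-state scenario}

We use the following property, proved in the Appendix.
\begin{itemize}
\item[(C)] $\Z$ is positive. If uniformly bounded paths converge at almost every time and at both end points, then their values of $\Z$ converge to that of the limit path.
\end{itemize}
Assume that trajectories of some duration $\tau>0$ are reversible. By stationarity, the same is true for all shorter durations.

We first show that the force is conservative. The support theorem \cite{SV}, applied to the passive diffusion together with $\int f\circ\d x$, states that the support of this pair contains $(\X,\int f\cdot\dot x\,\d t)$ for every smooth path $\X$. The active and passive path measures have the same null sets, and $\Z$ is continuous. Hence \eqref{eq:Sigma} vanishes on every smooth path. Choose a path that runs $r^2$ times around a circle of radius $1/r$, centered at $z$ and parallel to the $(\mu,\nu)$ coordinate plane. As $r\to\infty$, the path and its reverse tend uniformly to the same constant path, so the second term in \eqref{eq:Sigma} tends to zero. The first tends to $\pm\pi(\partial_\mu f_\nu-\partial_\nu f_\mu)(z)/T$. Thus $f$ is curl-free, and
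\[
v=-D\nabla\phi,\qquad\phi=U/\kB T,
\]
for a potential $U$ on $\mathbb R^n$.

We absorb the potential into the measures
\begin{equation}
\label{eq:ell}
\ell_x(\d a)=\e^{\phi(x)-a\cdot x}\,p(x,\d a)
\end{equation}
and write $\ell_x(g)=\int\ell_x(\d a)\,g(a)$. Equation \eqref{eq:Sigma} becomes
\begin{equation}
\label{eq:SigmaSS}
\Delta\Sigma[\X]=\kB\ln\frac{\ell_{x_0}(\U[\X]\,e_{x_\tau})}{\ell_{x_\tau}(\U[\XR]\,e_{x_0})}.
\end{equation}
Now take smooth paths of duration $t\le\tau$ that move quickly from $x$ to $z$, wait there, and finally move quickly to $y$. Letting the transit times tend to zero and using (C), we get
\[
\ell_x\big(\e^{tM(z)}e_y\big)=\ell_y\big(\e^{tM(z)}e_x\big)\qquad\text{for all }x,y,z .
\]
The value and the first derivative at $t=0$ give
\begin{equation}
\label{eq:cond}
F(x,y):=\ell_x(e_y)=F(y,x),\qquad\ell_x\big(M(z)e_y\big)=\ell_y\big(M(z)e_x\big).
\end{equation}
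With $\rho_{xy}(\d a):=\e^{a\cdot y}\ell_x(\d a)$, the second condition reads
\begin{equation}
\label{eq:key}
v(z)\cdot\Omega(x,y)=\int\rho_{xy}(\d a)\,[\Psi(a,y-z)-Da^2]-\int\rho_{yx}(\d a)\,[\Psi(a,x-z)-Da^2],
\end{equation}
where, by the first condition,
\begin{equation}
\Omega(x,y):=\int(\rho_{xy}-\rho_{yx})(\d a)\;a=(\nabla_y-\nabla_x)F(x,y).
\end{equation}
The unknown stationary distribution enters \eqref{eq:key} only at $x$ and $y$. The dependence on the waiting position $z$ is explicit, and this allows us to solve for the force.

\subsection{Admissible forces}
\label{sec:adm}

We claim that \emph{the vectors $\Omega(x,y)$ span $\mathbb R^n$}. Suppose instead that $b\cdot\Omega\equiv0$ for some $b\ne0$. Then $F(x+sb,y)=F(x,y+sb)$ for all real $s$. As functions of $y$, both sides are Laplace transforms, and uniqueness of the transform gives
\[
\ell_{x+sb}(\d a)=\e^{s\,b\cdot a}\,\ell_x(\d a).
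\]
For $x_\pm=x\pm sb$ it follows that $\rho_{x_+x_-}=\rho_{x_-x_+}=\e^{\phi(x)}p(x,\cdot)$. Evaluate \eqref{eq:key} for the pair $(x_+,x_-)$ and $z=x_-$. Since $\Psi(a,0)=0$, what remains is
\[
\int p(x,\d a)\,\Psi(a,2sb)=0\qquad\text{for all }s,x .
\]
Differentiating twice at $s=0$ and integrating over $x$ (over one cell for the box) contradicts (A2). This proves the claim.

We can therefore choose $n$ pairs $(x,y)$ with linearly independent vectors $\Omega$ and solve the corresponding $n$ equations \eqref{eq:key} for $v(z)$. By \eqref{eq:Psi}, every component has the form
\begin{equation}
\label{eq:adm}
v_\mu(z)=Q_\mu(z)+\int m_\mu(\d\delta)\,\e^{-\delta\cdot z}.
\end{equation}
Here $Q_\mu$ is a polynomial of degree at most two, which is constant if $B=C=0$. The finite signed measure $m_\mu$ is carried by the bounded set of possible jumps of $a$. This is our first central result: \emph{for any self-propulsion obeying (A1) and (A2), reversibility at a single duration $\tau>0$ implies that the force is conservative and of the form \eqref{eq:adm}.} It has three consequences.

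(i) \emph{Without jumps, a reversible trap is harmonic.} For $W=0$, the potential is a polynomial of degree at most three. Its cubic part $\phi_3$ contributes the odd function $-3D\phi_3(z)$ to $z\cdot v(z)$, so confinement requires $\phi_3=0$. It also requires the quadratic part to be positive definite.

(ii) \emph{For independently propelled particles, reversibility allows at most bilinear interactions, and none if $B=C=0$.} For such particles $\Psi$ is a sum of single-particle terms. By \eqref{eq:key}, $v^i(z)=\sum_jg^{ij}(z^j)$ for some functions $g^{ij}$. For $i\ne j$, the matrix $\nabla_{z^j}v^i=(\nabla_{z^i}v^j)^\T$ depends only on $z^j$ and also only on $z^i$, so it is constant. If $B=C=0$, then \eqref{eq:adm} is bounded for imaginary $z$, and the constant must vanish.

(iii) \emph{In a periodic box, reversibility requires a constant force.} The function \eqref{eq:adm} is entire, and it is $O(1+|z|^2)$ when $\operatorname{Re}z$ lies in one cell. By periodicity this bound holds on all of $\mathbb C^n$. Liouville's theorem then makes $v$ a polynomial, and a periodic polynomial is constant.

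\subsection{Long trajectories}
\label{sec:long}

A positive $\langle\Delta\Sigma\rangle$ could in principle be a boundary effect. We now show that it is not: \emph{if stationary trajectories of some duration are irreversible, then $\sigma>0$.}

If the forward and reversed path measures differ, they differ on some time grid. Thus there are $h>0$ and a bounded function $g(x_0,x_h,\dots,x_{rh})$ whose averages under the two measures are different. Let $\bar g$ be the average of $g$ over all shifts by multiples of $h$ within a trajectory of duration $\tau\in h\mathbb N$. Let $E$ be the event that $\bar g$ is closer to the forward mean than to the reversed mean.

The chain $X_l=(x_{lh},a_{lh})$ is irreducible, aperiodic and geometrically ergodic (see the Appendix). For any such stationary chain, Theorem~1 of Ref.~\cite{DG} provides a constant $M_0$ such that
\[
\operatorname{Prob}\big(|G-\langle G\rangle|>u\big)\le2\exp\Big[-u^2\Big/\Big(M_0\sum_lL_l^2\Big)\Big]
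\]
whenever the function $G(X_0,X_1,\dots)$ of finitely many variables changes by at most $L_l$ upon changing $X_l$. For $\bar g$, evaluated on either $\X$ or $\XR$, we have $\sum_lL_l^2=O(1/\tau)$. Hence the forward and reversed probabilities of $E$ satisfy $P(E)\to1$ and $\tilde P(E)\le2\e^{-\sigma_0\tau}$ for some $\sigma_0>0$. Relative entropy does not increase under coarse-graining, so
\[
\langle\Delta\Sigma\rangle/\kB\ge-P(E)\ln\tilde P(E)-\ln2 .
\]
For the same reason $\langle\Delta\Sigma\rangle$ is nondecreasing in $\tau$. We conclude that $\sigma\ge\sigma_0>0$.

\section{Reversible traps}
\label{sec:traps}

\subsection{Active Ornstein-Uhlenbeck and active Brownian particles}

By (i), we only need to examine $v=-\mathsf Kx$ with a symmetric, positive definite matrix $\mathsf K$, after a shift of the origin. For AOUPs, the eigenmodes of $\mathsf K$ are independent, stationary, scalar Gaussian processes. Their covariances are even in time, so the trajectories are reversible, as found in Ref.~\cite{DBE21}.

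For ABPs, the stationary position is the sum of a Gaussian variable with density proportional to $\e^{-\phi}$, where $\phi(x)=x\cdot\mathsf Kx/2D$, and the independent variable
\[
\zeta=2D\int_{-\infty}^0\e^{\mathsf Ks}a_s\,\d s .
\]
Using $\phi(x)-\phi(x-\zeta)=x\cdot\mathsf K\zeta/D-\phi(\zeta)$ in \eqref{eq:ell}, we find
\[
F(x,y)\propto\big\langle\e^{-\phi(\zeta)}\,\e^{a'\cdot x+a_0\cdot y}\big\rangle,\qquad a'=\mathsf K\zeta/D-a_0 .
\]
Let $b$ be an eigenvector of $\mathsf K$ with eigenvalue $k$, and let $A>0$ be the largest possible value of $b\cdot a$. Reversibility would require $F(sb,0)=F(0,sb)$. Letting $s\to\infty$, this implies $b\cdot a'\le A$ almost surely. However,
\[
b\cdot a'=2k\int_{-\infty}^0\e^{ks}\,b\cdot a_s\,\d s-b\cdot a_0 .
\]
With positive probability, rotational diffusion keeps $b\cdot a_s$ close to $A$ for a long time and brings it close to $-A$ just before $s=0$. Then $b\cdot a'$ is close to $3A$. Hence ABPs have no reversible trap.

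\subsection{Run-and-tumble particles in one dimension}

Consider first any self-propulsion with finitely many states. Then $e_x$ and $\ell_x$ are column vectors and $M(z)$ is a matrix. We show that \emph{a conservative trap is reversible if and only if there is a symmetric matrix $R\neq0$ such that}
\begin{equation}
\label{eq:R}
R\,M(z)=M(z)^\T R\quad\text{and}\quad Re_z\ge0\qquad\text{for all }z,
\end{equation}
\emph{and that the steady state is then given by $\ell_x\propto Re_x$.} The inequality is meant componentwise.

For necessity, note that the vectors $e_y$ span the whole space. The first condition in \eqref{eq:cond}, $\ell_x^\T e_y=\ell_y^\T e_x$, therefore implies $\ell_x=Re_x$ with a symmetric $R$. The second condition says that $RM(z)$ is symmetric.

For sufficiency, insert \eqref{eq:ell} into the stationary Fokker-Planck equation $\nabla\cdot J=L^\T p$. The spatial current is
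\begin{equation}
\label{eq:J}
J=(v+2Da)p-D\nabla p=D\,\e^{-\phi+a\cdot x}(a-\nabla)\ell_x ,
\end{equation}
and the equation becomes $[D\nabla^2+v\cdot\nabla+M(x)^\T]\,\ell_x=0$. On the other hand, \eqref{eq:M} and $L1=0$ give $[D\nabla^2+v\cdot\nabla+M(x)]\,e_x=0$. Multiplying this identity by $R$ and using \eqref{eq:R} shows that $\ell_x=Re_x$ is a solution. It is nonnegative, and the corresponding $p$ is normalizable because $\phi$ grows at least quadratically. It is thus the steady state. Finally, \eqref{eq:R} implies $\U[\X]^\T R=R\,\U[\XR]$, so that
\[
e_{x_0}^\T R\,\U[\X]\,e_{x_\tau}=e_{x_\tau}^\T R\,\U[\XR]\,e_{x_0}.
\]
By \eqref{eq:SigmaSS}, $\Delta\Sigma=0$ for every trajectory of every duration.

We now turn to RTPs. By (ii), reversible RTPs do not interact, so it suffices to consider a single particle. Ordering its states as $(+c,-c)$, we have
\begin{equation}
\label{eq:MRTP}
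M(z)=\begin{pmatrix}-c\,v(z)&\frac\alpha2\e^{2cz}\\[2pt]\frac\alpha2\e^{-2cz}&c\,v(z)\end{pmatrix}-\frac\alpha2-Dc^2,\qquad
R=\begin{pmatrix}r_+&r_0\\r_0&r_-\end{pmatrix}.
\end{equation}
The symmetry of $RM(z)$ amounts to the single equation
\[
4c\,r_0\,v(z)=\alpha\big(r_-\e^{-2cz}-r_+\e^{2cz}\big).
\]
If $r_0=0$, it forces $R=0$. Otherwise the force is confining exactly when $r_\pm/r_0>0$. By shifting the origin and rescaling $R$ we may take $r_0=1$ and $r_+=r_-=\kappa>0$, and then $Re_z>0$ holds as well. The reversible traps are therefore precisely the translates of
\begin{equation}
\label{eq:cosh}
v(x)=-\frac{k}{2c}\sinh(2cx),\qquad U(x)=\frac{\gamma kD^2}{w_0^2}\cosh\frac{w_0x}{D},
\end{equation}
where the relaxation rate $k=\kappa\alpha>0$ is arbitrary.

\subsection{Run-and-tumble particles in higher dimensions}

Again (ii) reduces the problem to one particle. Let $I(u)=\int p_{\mathrm a}(\d a)\,\e^{a\cdot u}$, so that $Le_u=\alpha[I(u)-e_u]$. Because $a^2=c^2$ and $F$ is symmetric, condition \eqref{eq:key} reads
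\begin{equation}
\label{eq:RTPd}
v(z)\cdot\Omega(x,y)=\alpha\,\big[F(x,z)\,I(y-z)-F(y,z)\,I(x-z)\big].
\end{equation}
By confinement, there are points $z_1,\dots,z_d$ such that the vectors $v(z_l)$ form a basis. Let $\mathcal V$ be the space spanned by the $2d$ functions $I(\cdot-z_l)$ and $F(\cdot,z_l)$. Equation \eqref{eq:RTPd} at these points shows that all components of $\Omega(x,\cdot)$ belong to $\mathcal V$, for every $x$. Using \eqref{eq:RTPd} once more, we obtain
\[
\frac{F(x,z)}{I(x-z)}\,I(\cdot-z)-F(\cdot,z)\in\mathcal V\qquad\text{for all }x,z .
\]
If $v(z)\ne0$, the left-hand side of \eqref{eq:RTPd} does not vanish identically, since the vectors $\Omega$ span $\mathbb R^d$. The ratio $F(x,z)/I(x-z)$ then cannot be constant in $x$. Subtracting the last relation at two suitable values of $x$ gives $I(\cdot-z)\in\mathcal V$.

This holds on a nonempty open set of $z$, so $\mathcal V$ also contains all $z$-derivatives of $I(\cdot-z)$ at a point of that set. It thus contains
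\[
y\mapsto\int p_{\mathrm a}(\d a)\,P(a)\,\e^{a\cdot(y-z)}
\]
for every polynomial $P$. For $d\ge2$ the polynomials on the sphere form an infinite-dimensional space, and the Laplace transform is injective. This contradicts $\dim\mathcal V\le2d$, so there is no reversible trap.

\subsection{Classification}

It remains to treat the periodic box, where (iii) requires a constant $v$. In the three standard models the mean displacement is then $v\tau$. It is odd under time reversal, so $v=0$. Free particles are indeed reversible, because the statistics of their self-propulsion is invariant under $a_t\to-a_{\tau-t}$ \cite{Cocconi}. Together with Section~\ref{sec:long}, this proves our second central result.

\medskip
\noindent\emph{Consider $N\ge1$ AOUPs, ABPs or RTPs in $d$ dimensions, with arbitrary positive parameters. In a trap, their stationary position trajectories are reversible if and only if $f=-\nabla U$ with $U$ as follows:}
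\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l@{\qquad}l}
\hline
AOUPs, any $d$ & $U=\frac\gamma2(x-x_*)\cdot\mathsf K(x-x_*)$, \ $\mathsf K$ positive definite\\
RTPs, $d=1$ & $U=\sum_i\gamma k_i(D/w_0)^2\cosh[w_0(x^i-x_*^i)/D]$, \ $k_i>0$\\
RTPs and ABPs, $d\ge2$ & none\\
\hline
\end{tabular}
\end{center}
\emph{In a periodic box they are reversible if and only if $f=0$. In these cases $\Delta\Sigma=0$ for all durations. For every other force, $\langle\Delta\Sigma\rangle>0$ for all $\tau>0$, and $\sigma>0$.}

\subsection{Properties of the hyperbolic-cosine trap}

The width of the trap \eqref{eq:cosh} has a simple meaning. According to \eqref{eq:A}, a rapid displacement $\Delta x$ multiplies the odds of right- versus left-directed propulsion by $\e^{w_0\Delta x/D}$. Thus $D/w_0$ is the distance over which an observer learns the hidden direction.

The relation $\ell_x\propto Re_x$ gives the steady state in closed form,
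\begin{equation}
\label{eq:ss}
p(x,\pm c)=\frac{w_0}{4D}\,\frac{1+\kappa\,\e^{\pm w_0x/D}}{K_0(\epsilon)+\kappa K_1(\epsilon)}\;\e^{-\epsilon\cosh(w_0x/D)},\qquad\kappa=\frac k\alpha,\quad\epsilon=\frac{kD}{w_0^2},
\end{equation}
where $K_0$ and $K_1$ are modified Bessel functions. The currents \eqref{eq:J} in the two states are opposite and proportional to $\e^{-\phi}$. The active force therefore dissipates the mean power
\begin{equation}
\gamma w_0\int(J_+-J_-)\,\d x=\gamma w_0^2\,\frac{K_0(\epsilon)}{K_0(\epsilon)+\kappa K_1(\epsilon)}>0 ,
\end{equation}
although the positions show no arrow of time. That a hidden Markov model without detailed balance can have a reversible output is known for discrete systems \cite{Ellison}.

For $k=\alpha$ the activity is concealed completely. All entries of $R$ are then equal, and \eqref{eq:R} makes $(1,1)$ a left eigenvector of every $M(z)$. Hence $\ell_{x_0}^\T\U[\X]\propto(1,1)$ for every path. By \eqref{eq:Z} and Bayes' rule, the probabilities of $a_\tau=\pm c$ given the whole trajectory are proportional to $\e^{\pm cx_\tau}$. The conditional mean of the self-propulsion velocity is thus $w_0\tanh(cx_\tau)$, a function of the present position only. It follows that $x_t-\int_0^t[v(x_s)+w_0\tanh(cx_s)]\,\d s$ is a continuous martingale with respect to the position history. Its quadratic variation is $2Dt$, so it is a Brownian motion. The stationary RTP therefore has exactly the path statistics of a \emph{passive} particle with the same $\gamma$ and $T$, in equilibrium in the potential
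\begin{equation}
U_{\mathrm{eff}}(x)=U(x)-2\kB T\ln\cosh\frac{w_0x}{2D}.
\end{equation}
This is an instance of a Markov function in the sense of Rogers and Pitman \cite{RP}. For $w_0^2>2\alpha D$, the potential $U_{\mathrm{eff}}$ is a double well. Active motion in a convex trap is then indistinguishable from thermally activated hopping.

The trap \eqref{eq:cosh} is also reversible for infinitely many other types of self-propulsion. Let $S_x$, $S_z$, $S_\pm$ be the spin-$j$ matrices, and let $a$ take the $2j+1$ eigenvalues of $2cS_z$. The matrix $H=\alpha S_x+4Dc^2S_z^2$ has a positive eigenvector for its largest eigenvalue $E_0$. With $\Phi$ the diagonal matrix of its components, $L=\Phi^{-1}(H-E_0)\Phi$ is a Markov generator, and
\[
\Phi\,M(z)\,\Phi^{-1}=\tfrac\alpha2\big(\e^{2cz}S_++\e^{-2cz}S_-\big)-2c\,v(z)S_z-E_0 .
\]
Up to a constant, this is the sum of $2j$ copies of \eqref{eq:MRTP}, each acting on one tensor factor, restricted to symmetric tensors. Let $R_j$ be the restriction of $R^{\otimes2j}$ to the same subspace. Then $\Phi R_j\Phi$ is symmetric, has positive entries and satisfies \eqref{eq:R}.

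We close with a comparison to the perturbative result of Ref.~\cite{KP}. This calculation is formal and is not used in any of the proofs. To lowest order in $c$, the extensive part of $\Delta\Sigma/\kB$ is $-2c^2\int Y_tv_t\,\d t$, where $Y=\chi*\dot x$ is the convolution with $\chi(t)=\e^{-\alpha|t|}$. The harmonic drift $-kx$ exceeds the reversible drift \eqref{eq:cosh} by $\frac23kc^2x^3+O(c^4)$. Since $\Delta\Sigma$ vanishes identically for the latter, the harmonic trap must have
\[
\Delta\Sigma/\kB\simeq-\tfrac43kc^4\int Y_t\,x_t^3\,\d t .
\]
By the fluctuation theorem, $\sigma$ is to leading order half the variance rate of this quantity in the passive steady state. With $G(t)=(D/k)\e^{-k|t|}$, Wick's theorem gives the variance rate of the integral as
\[
-\int\d t\,\Big\{6G^3\,(\chi*\chi*G)''+18G^2\big[(\chi*G)'\big]^2\Big\}=\frac{72\,\alpha D^4}{k(\alpha+k)^3(\alpha+3k)^2}.
\]
Hence
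\begin{equation}
\sigma\simeq\Big(\frac{w_0^2}{D}\Big)^4\frac{\alpha k}{4(\alpha+k)^3(\alpha+3k)^2},
\end{equation}
which is exactly Eq.~(30) of Ref.~\cite{KP}, obtained there from four-point functions of the RTP. The high order of that result thus reflects how close a parabola is to the reversible trap at small $w_0$.

\section{Conclusions}
\label{sec:concl}

When can the positions of active particles conceal the arrow of time? For Markovian self-propulsion obeying (A1) and (A2), the force must be built from a quadratic polynomial and from exponentials whose rates are the velocity jumps divided by $2D$ [Eq.~\eqref{eq:adm}]. For AOUPs, ABPs and RTPs we have found all solutions. This answers the question left open in Ref.~\cite{DE} of which traps make AOUPs irreversible. It also shows that Gaussian self-propulsion is not necessary for reversibility. Thermal noise is essential for the new examples, since their width $D/w_0$ vanishes with $D$.

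Our analysis assumes smooth forces and self-propulsion that does not depend on the positions. Hard walls, position-dependent alignment and quorum sensing are therefore not covered. Moreover, the proof that $\sigma>0$ gives no explicit value. It would be useful to bound $\sigma$ in terms of the distance between a given force and the reversible family, and to find out whether every self-propulsion with a reversible trap is related to the examples given here.

\appendix

\section{Ergodicity and continuity of the path weight}

\emph{Ergodicity.} In a trap, let $V=1+|x|^2+\beta|a|^2$, with $\beta=0$ for bounded self-propulsion and $\beta$ large for AOUPs. The generator $\mathcal L$ of the joint process satisfies
\[
\mathcal L|x|^2\le-k_0|x|^2+4D^2|a|^2/k_0+\text{const},
\]
and hence $\mathcal LV\le-k_1V+C_1$ with $k_1>0$. In a box, the term $|x|^2$ is omitted.

On each sublevel set of $V$, the transition probabilities over a time $h$ have a common nonzero lower bound. For AOUPs this holds because the joint process is an elliptic diffusion with a positive continuous transition density. For bounded self-propulsion, condition on the history of $a$. The parabolic Harnack inequality, whose constants depend only on local bounds for the drift \cite{AS}, bounds the transition density of $x$ from below on compact sets, uniformly in that history. Doeblin's condition then takes care of $a$. These drift and minorization conditions imply that the stationary distribution is unique, and that the chain sampled at intervals $h$ is irreducible, aperiodic and geometrically ergodic \cite{MT}.

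\emph{Regularity of the steady state.} Condition the stationary process on the entire history of $a$. The position then has a normalized density $q_t(x)$, which depends only on the history before $t$ and solves
\[
\partial_tq=D\nabla^2q-\nabla\cdot[(v+2Da_t)\,q].
\]
By the interior estimates for parabolic equations \cite{AS}, $q_0$ is continuous and positive. Put $a_*=1+\sup_{-1\le t\le0}|a_t|$. On a space-time cylinder of radius $1/a_*$ and duration $1/a_*^2$, the drift is of order one after rescaling. The local bound of a nonnegative solution by its mean over the cylinder therefore gives
\[
q_0(x)\le\text{const}\times a_*^{\,n},
\]
uniformly for $x$ in a bounded set. All moments of $a_*$ are finite, also for AOUPs. We use the version of the stationary distribution defined by $\int p(x,\d a)\,g(a)=\langle q_0(x)\,g(a_0)\rangle$. Dominated convergence shows that $F$ and $\nabla_yF$ are jointly continuous. If $F$ is symmetric, it is therefore continuously differentiable, as used in Section~\ref{sec:adm}.

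\emph{Property (C).} By the Markov property, $\Z[\X]=\langle q_0(x_0)\,\e^{\A}\rangle>0$, where the average is over the stationary self-propulsion at fixed $\X$. Consider a sequence of paths as in (C). The second line of \eqref{eq:A} converges in probability, by dominated convergence for stochastic integrals.

Moreover, $\langle\e^{4\A}\rangle$ is bounded along the sequence. For bounded self-propulsion,
\[
\exp\Big\{-4\int_0^tx_s\cdot\d a_s-\int_0^t\Psi(a_s,-4x_s)\,\d s\Big\}
\]
is a positive local martingale and has mean at most one, while $\Psi$ and all other terms of $\A$ are bounded. For AOUPs, dropping the negative term $-D\int a_t^2\,\d t$ leaves a centered Gaussian variable with bounded variance.

Thus $q_0(x_0)\,\e^{\A}$ is bounded in mean square and converges in probability, so its average converges. This proves (C). The same estimates hold at fixed $a_0$, which justifies the limit in \eqref{eq:Z}. They also allow us to integrate Dynkin's formula
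\[
\e^{tM(z)}e_y=e_y+\int_0^t\e^{sM(z)}M(z)\,e_y\,\d s
\]
against $\ell_x$ and to differentiate at $t=0$, as done in \eqref{eq:cond}.

\end{document}
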